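\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\bH}{\mathbb H}
\newcommand{\bF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\rd}{\mathrm d}
\newcommand{\vh}{{\vec h}}
\newcommand{\ve}{{\vec\eta}}
\newcommand{\sel}{{\vec{\mathbf h}}}
\newcommand{\hf}{\widehat f}
\newcommand{\hU}{\widehat U}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\hs}{\widehat\sigma}

\title{A short proof of the $\bL_p$-norm oracle inequality\\ in the convolution structure density model}
\author{Claude}
\date{Autonomous unpublished manuscript}

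\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the oracle inequality of Lepski and Willer for pointwise bandwidth selection under $\bL_p$-loss on $\bR^d$, $p\in[1,\infty)$. The difficulty in that result is to integrate the stochastic remainder over the whole space. We do this by computing one moment of the function $\cosh(y)-1$, a scalar form of the ``intrinsic dimension'' device of random matrix theory. The estimator, its tuning constants and the assumptions are unchanged. The constant $49$ in the inequality becomes $46$, and the order of the remainder goes from $n^{-1/2}$ to $n^{-1/2-2/p}$.

\medskip
\noindent\textbf{AMS subject classifications:} 62G05, 62G20.

\noindent\textbf{Keywords:} density estimation, deconvolution, oracle inequality, local bandwidth selection, $\bL_p$-risk.
\end{abstract}

\section{Introduction}

Let $Z_1,\ldots,Z_n$ be independent random vectors in $\bR^d$, each having the density
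\begin{equation}\label{eq:model}
\mathfrak p=(1-\alpha)f+\alpha[f\star g].
\end{equation}
The statistician knows $\alpha\in[0,1]$ and $g\in\bL_1(\bR^d)$ and has to recover $f$. This function lies in $\bF_g(R)$, $R>1$, the set of all $f$ with $\|f\|_1\le R$ for which (\ref{eq:model}) is a probability density. Both $f$ and $g$ may change sign. This is the \emph{convolution structure density model} of \citet{LW-lower}. It covers direct observations ($\alpha=0$), deconvolution ($\alpha=1$) and the partially contaminated samples of \citet{Hesse}. For $p\in[1,\infty)$ and $f\in\bL_p(\bR^d)$, the risk of an estimator $\hf$ is
$$
\cR^{(p)}_n[\hf,f]=\big(\bE_f\|\hf-f\|_p^p\big)^{1/p}.
$$

\subsection{Local selection on the whole space. Objectives}

Building on \citet{KLP} and \citet{GL14}, \citet{LW} select a bandwidth separately at every point $x\in\bR^d$. Their main result, Theorem~1, bounds the risk of the resulting estimator by the $\bL_p$-norm of the best local trade-off between bias and stochastic error, plus a term of order $n^{-1/2}$. The adaptive results in \citet{LW19} are derived from this inequality. Below, LW stands for the preprint \citet{LW}, and our comments refer to that version.

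The main work in its proof is to show that the excess of the stochastic error over its majorant has a $p$-th moment which is integrable in $x$. Bernstein's inequality makes this moment small. However, the bound it gives stays away from zero as the local variance vanishes, and so its integral is infinite. LW therefore introduce a second majorant, with a confidence level depending on $x$, and cut $\bR^d$ in two according to the size of the variance. Where the variance is small, they isolate the event that at least two summands are large, estimate its probability by a binomial bound, and combine this with moments of order $2p$ through the Cauchy--Schwarz inequality. An earlier integrated bound of this type, for direct observations, a compactly supported kernel and finitely many bandwidths, is in \citet[Theorem~1]{GL14}. We know of no other route to the theorem of LW in the literature.

Our objective is to remove all these steps. We apply the exponential moment method to $\cosh(y)-1$ in place of $e^{y}$. The growth at infinity is the same, but the expectation is now bounded by a multiple of the variance, and the variance is integrable in $x$. The result is Lemma~\ref{lem:cosh} below. It takes a few lines, needs no concentration inequality as input, and controls the estimator and its empirical variance with the same majorant.

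The device behind the lemma is not ours. \citet{HKZ} and \citet{Minsker} use $e^y-y-1$ to replace the dimension by the trace of the variance in the matrix Bernstein inequality; see also \citet[Chapter~7]{Tropp}. The use of $\cosh$ for two-sided bounds is classical, see \citet{Pinelis}. Our contribution is the observation that the infinite volume of $\bR^d$ can be treated like an infinite dimension, and that the majorant of LW suits this treatment as it stands. The deterministic parts of the proof are adapted from LW: the Fourier bounds, the comparison of the empirical and true majorants, and the Goldenshluger--Lepski triangle inequality.

\subsection{Assumption on the function $g$}

Write $\check G(t)=\int_{\bR^d}G(x)e^{-i\langle x,t\rangle}\rd x$. The condition of LW can be stated as follows.

\begin{assumption}\label{ass:g}
There is $\gamma>0$ such that
$$
|1-\alpha+\alpha\check g(t)|\ge\frac{\gamma}{w(t)}\quad\forall t\in\bR^d,\qquad w(t)=\prod_{j=1}^d(1+t_j^2)^{\mu_j/2},
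$$
where $\mu_1=\cdots=\mu_d=0$ if $\alpha<1$, and $\mu_1,\ldots,\mu_d$ are some positive numbers if $\alpha=1$.
\end{assumption}

In LW, $\gamma$ is called $\varepsilon$ when $\alpha<1$ and $\Upsilon_0$ when $\alpha=1$, and our $\mu_j$ is $\boldsymbol\mu_j(\alpha)$.

\section{Selection rule and $\bL_p$-norm oracle inequality}

Fix a real continuous kernel $K\in\bL_1(\bR^d)$ with $\int K=1$.

\begin{assumption}\label{ass:K}
$\|\check Kw\|_1\le\mathbf k_1$ and $\|\check Kw\|_2\le\mathbf k_2$ for some finite $\mathbf k_1,\mathbf k_2$.
\end{assumption}

Bandwidths range over $\cH^d$, where $\cH=\{e^k:k\in\mathbb Z\}$. Products, quotients, maxima and inequalities between vectors are taken coordinate by coordinate. Put $V_\vh=\prod_{j=1}^dh_j$ and $K_\vh(y)=V_\vh^{-1}K(y/\vh)$.

\subsection{Pointwise selection rule}

Let $M(\cdot,\vh)$ be the inverse Fourier transform of
\begin{equation}\label{eq:M}
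\check M(t,\vh)=\frac{\check K(t\vh)}{1-\alpha+\alpha\check g(-t)} .
\end{equation}
This function belongs to $\bL_1\cap\bL_2$, see (\ref{eq:fourier}) below. Thus $M(\cdot,\vh)$ is real, bounded and continuous. Taking Fourier transforms, one sees that it is the only square integrable solution of the equation by which LW introduce it:
\begin{equation}\label{eq:operator}
K_\vh(y)=(1-\alpha)M(y,\vh)+\alpha\int_{\bR^d}g(t-y)M(t,\vh)\rd t .
\end{equation}
The estimators and their empirical and true second moments are
$$
\hf_\vh(x)=\frac1n\sum_{i=1}^nM(Z_i-x,\vh),\quad
\hs^2_\vh(x)=\frac1n\sum_{i=1}^nM^2(Z_i-x,\vh),\quad
\sigma^2_\vh(x)=\bE_fM^2(Z_1-x,\vh).
$$
Set $M_\infty=1\vee\big[(2\pi)^{-d}\gamma^{-1}\big(\|\check K\|_1\mathrm 1_{\alpha<1}+\mathbf k_1\mathrm 1_{\alpha=1}\big)\big]$ and
\begin{gather*}
\rho_\vh=\prod_{j=1}^d(h_j\wedge1)^{-\mu_j},\qquad m_\vh=\frac{M_\infty\rho_\vh}{V_\vh},\qquad
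\ell_\vh=\sum_{j=1}^d(1+\mu_j)|\ln h_j|,\\
\lambda_\vh=4\ln M_\infty+6\ln n+(8p+26)\ell_\vh .
\end{gather*}
The empirical and true majorants, written $\hU_n(x,\vh)$ and $U_n(x,\vh)$ in LW, are
$$
\hU_\vh(x)=\sqrt{\frac{2\lambda_\vh\hs^2_\vh(x)}{n}}+\frac{4\lambda_\vh m_\vh}{3n},\qquad
U_\vh(x)=\sqrt{\frac{2\lambda_\vh\sigma^2_\vh(x)}{n}}+\frac{4\lambda_\vh m_\vh}{3n}.
$$

\paragraph{The rule of Lepski and Willer.} Given a nonempty set $\bH\subseteq\cH^d$, put for $\vh\in\bH$
$$
\hR_\vh(x)=\sup_{\ve\in\bH}\Big[\big|\hf_{\vh\vee\ve}(x)-\hf_\ve(x)\big|-4\hU_{\vh\vee\ve}(x)-4\hU_\ve(x)\Big]_+,\qquad
\hU^*_\vh(x)=\sup_{\ve\in\bH:\,\ve\ge\vh}\hU_\ve(x).
$$
The estimator is $\hf_{\sel(x)}(x)$, where $\sel(x)\in\bH$ is measurable in $(x,Z_1,\ldots,Z_n)$ and satisfies
\begin{equation}\label{eq:rule}
\hR_{\sel(x)}(x)+8\hU^*_{\sel(x)}(x)\le\inf_{\vh\in\bH}\Big[\hR_\vh(x)+8\hU^*_\vh(x)\Big]+\delta(x).
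\end{equation}
Here $\delta:\bR^d\to[0,\infty)$ is a fixed measurable function. The rule of LW is the case $\delta\equiv0$.

\begin{remark}
We allow a tolerance because the infimum need not be attained when $\bH$ is infinite. If $\delta>0$ everywhere, or if the infimum is always attained, one obtains a measurable $\sel$ by taking the first bandwidth satisfying (\ref{eq:rule}) in a fixed enumeration of $\bH$.
\end{remark}

\subsection{$\bL_p$-norm oracle inequality}

Let $S_\vh(x)=\int_{\bR^d}K_\vh(z-x)f(z)\rd z$ and
$$
B_\vh(x)=|S_\vh(x)-f(x)|,\qquad
B^*_\vh(x)=\sup_{\ve\in\bH}\big|S_{\vh\vee\ve}(x)-S_\ve(x)\big|,\qquad
U^*_\vh(x)=\sup_{\ve\in\cH^d:\,\ve\ge\vh}U_\ve(x).
$$

\begin{theorem}\label{th:main}
Suppose that Assumptions \ref{ass:g} and \ref{ass:K} hold. For every nonempty $\bH\subseteq\cH^d$, $n\ge3$, $p\in[1,\infty)$ and $f\in\bF_g(R)$,
$$
\cR^{(p)}_n\big[\hf_{\sel(\cdot)},f\big]\le\Big\|\inf_{\vh\in\bH}\big\{2B^*_\vh+B_\vh+46U^*_\vh\big\}\Big\|_p+\mathbf C_p\,n^{-\frac12-\frac2p}+\|\delta\|_p,
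$$
where $\mathbf C_p=38pM_\infty\big(2^{d+3}M_2^2\big)^{1/p}$ and $M_2=(2\pi)^{-d/2}\gamma^{-1}\mathbf k_2$.
\end{theorem}

With $\delta\equiv0$ this contains Theorem~1 of LW, which has $49$ in place of $46$ and a remainder of order $n^{-1/2}$. Any $\delta$ with $\|\delta\|_p\le n^{-1/2}$ also gives their inequality. Corollary~1 and Theorems~2 and~3 of LW use only the statement of that theorem, so their derivations are unaffected.

\begin{remark}
The proof in LW uses the bound $\hU_{\vh\vee\ve}\le\hU^*_\vh\wedge\hU^*_\ve$. This follows from the definitions when $\bH$ is closed under $\vee$, as are the two families they go on to study. For a general $\bH$, however, $\vh\vee\ve$ may fall outside the supremum defining $\hU^*$. We compare $\hU_{\vh\vee\ve}$ directly with $U^*_\vh$, which works for every $\bH$.
\end{remark}

\section{Proofs}

All the randomness is carried by a single variable. Put $\xi_\vh(x)=\hf_\vh(x)-\bE_f\hf_\vh(x)$ and
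$$
\zeta(x)=\sup_{\vh\in\cH^d}\bigg[\max\bigg\{|\xi_\vh(x)|,\ \frac{|\hs^2_\vh(x)-\sigma^2_\vh(x)|}{m_\vh}\bigg\}-U_\vh(x)\bigg]_+ .
$$

\begin{proposition}\label{prop:zeta}
Under the hypotheses of Theorem \ref{th:main},
$$
\int_{\bR^d}\bE_f\,\zeta^p(x)\,\rd x\le2^{d+3}M_2^2(2pM_\infty)^p\,n^{-\frac p2-2}.
$$
\end{proposition}

We first deduce the theorem, and prove the proposition in Section \ref{sec:prop}.

\subsection{Proof of Theorem \ref{th:main}}

Fix the sample and the point $x$, and drop $x$ from the notation. By (\ref{eq:model}), Fubini's theorem and (\ref{eq:operator}),
$$
\bE_f\hf_\vh=\int_{\bR^d}f(z)\Big[(1-\alpha)M(z-x,\vh)+\alpha\int_{\bR^d}g\big(t-(z-x)\big)M(t,\vh)\rd t\Big]\rd z=S_\vh ,
$$
so that $\hf_\vh=S_\vh+\xi_\vh$.

\smallskip
$1^0.$ Let $\ve\in\cH^d$ and $b=\lambda_\ve m_\ve/n$. The inequality $|\sqrt r-\sqrt s|\le\sqrt{|r-s|}$ and the definition of $\zeta$ give
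$$
|\hU_\ve-U_\ve|\le\sqrt{2b(U_\ve+\zeta)}\le b+\tfrac12(U_\ve+\zeta).
$$
Since $b\le\frac34U_\ve$ and $b\le\frac34\hU_\ve$, it follows that
\begin{equation}\label{eq:compare}
\hU_\ve\le\tfrac94U_\ve+\tfrac12\zeta,\qquad U_\ve\le\tfrac72\hU_\ve+\zeta .
\end{equation}
In particular $|\xi_\ve|\le U_\ve+\zeta\le4\hU_\ve+2\zeta$ for every $\ve\in\cH^d$. Using this for both estimators in the definition of $\hR_\vh$, we get
\begin{equation}\label{eq:R}
\hR_\vh\le B^*_\vh+4\zeta\qquad\forall\vh\in\bH .
\end{equation}

$2^0.$ Let $\vh\in\bH$ and $T=\frac94U^*_\vh+\frac12\zeta$. By (\ref{eq:compare}), each of $\hU_\vh$, $\hU_{\vh\vee\sel}$ and $\hU^*_\vh$ is at most $T$. Passing through $\hf_{\vh\vee\sel}$, and then using $\hU_\sel\le\hU^*_\sel$ and (\ref{eq:rule}), we obtain
\begin{align*}
|\hf_\sel-\hf_\vh|
&\le\big(\hR_\vh+4\hU_{\vh\vee\sel}+4\hU_\sel\big)+\big(\hR_\sel+4\hU_{\vh\vee\sel}+4\hU_\vh\big)\\
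&\le\hR_\vh+12T+\big(\hR_\sel+8\hU^*_\sel\big)\le2\hR_\vh+20T+\delta .
\end{align*}
Moreover $|\hf_\vh-f|\le B_\vh+U^*_\vh+\zeta$. Adding the two bounds, inserting (\ref{eq:R}) and taking the infimum over $\vh$ yields
$$
|\hf_\sel-f|\le\inf_{\vh\in\bH}\big\{2B^*_\vh+B_\vh+46U^*_\vh\big\}+19\zeta+\delta .
$$
The theorem follows from the triangle inequality in $\bL_p(\mathbb P_f\otimes\rd x)$ and Proposition \ref{prop:zeta}. \qed

\subsection{Proof of Proposition \ref{prop:zeta}}\label{sec:prop}

\paragraph{Preliminaries.} As $(h_j\wedge1)^2(1+t_j^2)\le1+t_j^2h_j^2$, we have $w(t)\le\rho_\vh\,w(t\vh)$. Hence (\ref{eq:M}) and Assumption~\ref{ass:g} give
\begin{equation}\label{eq:fourier}
|\check M(t,\vh)|\le\gamma^{-1}\rho_\vh\,\big|(\check Kw)(t\vh)\big| .
\end{equation}
Recall that $\|M\|_\infty\le(2\pi)^{-d}\|\check M\|_1$ and $\|M\|_2^2=(2\pi)^{-d}\|\check M\|_2^2$, and that $w\equiv1$ if $\alpha<1$. A change of variables and Assumption~\ref{ass:K} then show that
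\begin{equation}\label{eq:norms}
\|M(\cdot,\vh)\|_\infty\le m_\vh,\qquad
\int_{\bR^d}\sigma^2_\vh(x)\rd x=\|M(\cdot,\vh)\|_2^2\le M_2^2\rho_\vh^2V_\vh^{-1}\le M_2^2V_\vh\,m_\vh^2 .
\end{equation}
The equality holds because $\mathfrak p$ is a probability density.

\paragraph{First step.} We prove a deviation bound which is proportional to the variance.

\begin{lemma}\label{lem:cosh}
Let $n\ge2$, $\lambda\ge2$, $p\ge1$ and $m>0$. Let $W_1,\ldots,W_n$ be i.i.d.\ with $|W_1|\le m$ and $\bE W_1^2\le\sigma^2\le m^2$. Put
$$
\xi=\frac1n\sum_{i=1}^n(W_i-\bE W_i),\qquad u=\sqrt{\frac{2\lambda\sigma^2}{n}}+\frac{4\lambda m}{3n}.
$$
Then
$$
\bE\big[|\xi|-u\big]_+^p\le4\Big(\frac{2pm}{\sqrt n}\Big)^p\,\frac{n\sigma^2}{m^2}\,e^{-\lambda/2}.
$$
\end{lemma}

\begin{proof}
By homogeneity we may take $m=1$. Let $t=\lambda/(nu)$ and $a=nt^2\sigma^2$. From $1/t=\sqrt{2n\sigma^2/\lambda}+4/3$ we read off
$$
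t\le1,\qquad a\le\lambda/2,\qquad 1/t\le2\sqrt n .
$$
Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\bE e^{\pm tW_1}\le\exp(\pm t\bE W_1+t^2\sigma^2)$. By independence $\bE e^{\pm nt\xi}\le e^a$, and therefore
\begin{equation}\label{eq:cosh}
\bE\big[\cosh(nt\xi)-1\big]\le e^a-1\le ae^a\le n\sigma^2e^{\lambda/2}.
\end{equation}
Next, $z^p\le p^pe^z$ for $z\ge0$, and $e^{|y|}\le2e^{|y|}-4\le4(\cosh y-1)$ for $|y|\ge2$. Thus
$$
\big[|y|-\lambda\big]_+^p\le4p^pe^{-\lambda}(\cosh y-1)\qquad\forall y\in\bR .
$$
Take $y=nt\xi$, divide by $(nt)^p$ and apply (\ref{eq:cosh}). As $\lambda=ntu$, this gives
$$
\bE\big[|\xi|-u\big]_+^p\le4\Big(\frac{p}{nt}\Big)^pn\sigma^2e^{-\lambda/2}\le4\Big(\frac{2p}{\sqrt n}\Big)^pn\sigma^2e^{-\lambda/2},
$$
which is the claim.
\end{proof}

\paragraph{Second step.} For fixed $x$ and $\vh$, apply the lemma to
$$
W_i=M(Z_i-x,\vh)\qquad\text{and to}\qquad W_i=M^2(Z_i-x,\vh)/m_\vh .
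$$
By (\ref{eq:norms}), in both cases $|W_i|\le|M(Z_i-x,\vh)|\le m_\vh$. So in both cases we may take $m=m_\vh$, $\sigma^2=\sigma^2_\vh(x)$ and $\lambda=\lambda_\vh\ge6\ln3$, and then $u=U_\vh(x)$. Bound the supremum in $\zeta^p$ by a sum and integrate in $x$ with the help of (\ref{eq:norms}):
$$
\int_{\bR^d}\bE_f\,\zeta^p(x)\rd x\le8M_2^2(2p)^p\,n^{1-\frac p2}\sum_{\vh\in\cH^d}m_\vh^p\,V_\vh\,e^{-\lambda_\vh/2}.
$$
Finally, $m_\vh\le M_\infty e^{\ell_\vh}$, $V_\vh\le e^{\ell_\vh}$ and $e^{-\lambda_\vh/2}\le n^{-3}e^{-(4p+13)\ell_\vh}$. The last sum is therefore at most
$$
M_\infty^pn^{-3}\sum_{\vh\in\cH^d}e^{-(3p+12)\ell_\vh}\le M_\infty^pn^{-3}\Big(\sum_{k\in\mathbb Z}e^{-15|k|}\Big)^d\le2^dM_\infty^pn^{-3},
$$
and the proposition follows. \qed

\begin{thebibliography}{99}

\bibitem[Goldenshluger and Lepski(2014)]{GL14}
\textsc{Goldenshluger, A.} and \textsc{Lepski, O.} (2014). On adaptive minimax density estimation on $\bR^d$. \emph{Probab. Theory Related Fields} \textbf{159}, 479--543.

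\bibitem[Hesse(1995)]{Hesse}
\textsc{Hesse, C.H.} (1995). Deconvolving a density from partially contaminated observations. \emph{J. Multivariate Anal.} \textbf{55}, 246--260.

\bibitem[Hsu, Kakade and Zhang(2012)]{HKZ}
\textsc{Hsu, D.}, \textsc{Kakade, S.M.} and \textsc{Zhang, T.} (2012). Tail inequalities for sums of random matrices that depend on the intrinsic dimension. \emph{Electron. Commun. Probab.} \textbf{17}, no.~14, 1--13.

\bibitem[Kerkyacharian, Lepski and Picard(2001)]{KLP}
\textsc{Kerkyacharian, G.}, \textsc{Lepski, O.} and \textsc{Picard, D.} (2001). Nonlinear estimation in anisotropic multi-index denoising. \emph{Probab. Theory Related Fields} \textbf{121}, 137--170.

\bibitem[Lepski and Willer(2017a)]{LW-lower}
\textsc{Lepski, O.V.} and \textsc{Willer, T.} (2017a). Lower bounds in the convolution structure density model. \emph{Bernoulli} \textbf{23}, 884--926.

\bibitem[Lepski and Willer(2017b)]{LW}
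\textsc{Lepski, O.V.} and \textsc{Willer, T.} (2017b). Estimation in the convolution structure density model. Part~I: oracle inequalities. arXiv:1704.04418.

\bibitem[Lepski and Willer(2019)]{LW19}
\textsc{Lepski, O.V.} and \textsc{Willer, T.} (2019). Oracle inequalities and adaptive estimation in the convolution structure density model. \emph{Ann. Statist.} \textbf{47}, 233--287.

\bibitem[Minsker(2017)]{Minsker}
\textsc{Minsker, S.} (2017). On some extensions of Bernstein's inequality for self-adjoint operators. \emph{Statist. Probab. Lett.} \textbf{127}, 111--119.

\bibitem[Pinelis(1994)]{Pinelis}
\textsc{Pinelis, I.} (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} \textbf{22}, 1679--1706.

\bibitem[Tropp(2015)]{Tropp}
\textsc{Tropp, J.A.} (2015). An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} \textbf{8}, 1--230.

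\end{thebibliography}

\end{document}
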